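\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bO}{\overline{\Omega}}
\DeclareMathOperator{\Tor}{Tor}

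\begin{document}

\title[Galois theory of the KP map]{Galois theory of the KP map for non-commuting symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Mal'cev--Neumann series of Doliwa and Noumi, which represent the companion of the periodic non-commutative KP map, and their iterates generate a free skew field. The symmetric group acts on it as the Galois group of a generic periodic difference operator. We find all rational and all polynomial invariants of every permutation, and we prove that a rational function has a rational image only if it is fixed. We also give a Galois correspondence, in which the intermediate division rings of minimal rank are classified by the topologies on a finite set.
\end{abstract}
\maketitle

\section{Introduction}
Many discrete integrable systems keep their structure when the dependent variables are taken from a division ring. A basic example is the non-Abelian Hirota--Miwa system~\cite{Nimmo}, which gives rise to the multidimensionally consistent non-commutative KP map~\cite{Doliwa-YB}. For commuting variables the companion of its periodic reduction is the birational $R$-matrix~\cite{KNY,Etingof}, and it generates an action of the symmetric group. Rational formulas survive when the products of the variables over a period are central~\cite{Doliwa-YB}. Doliwa and Noumi~\cite{DN} removed all commutativity assumptions. They expressed the companion map by Mal'cev--Neumann series, inferred the Coxeter relations from multidimensional consistency, and exhibited polynomial invariants. Using formal languages they also argued that the series are not rational. A second construction, by continued fractions, is given in~\cite{Doliwa-CF}. These works do not identify a ring stable under the whole group, and they do not determine all the invariants.

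Two limiting cases are better understood. For commuting variables the invariants are generated by the loop elementary symmetric functions of Lam and Pylyavskyy~\cite{LP,Lam}, see also~\cite{BFPS}. For non-commuting variables of period one, the action is the one behind the Vieta theorem of Gelfand and Retakh~\cite{GR}. There Wilson~\cite{Wilson} proved that every symmetric \emph{polynomial} is a polynomial in the elementary symmetric functions. In the same setting, the question of which pseudo-roots rationally generate which others is studied in~\cite{RS,Ramani}.

In this paper we treat $N$ vectors of free variables of arbitrary period $K$, over an arbitrary field. Let $\cF$ be the free skew field of the variables, and let $\cE\subset\cF$ be generated by their loop elementary symmetric functions. We first show that the iterated companion maps generate a free skew field $\cD$ of rank $NK$, whose automorphism group over $\cE$ is the symmetric group $\cS_N$ (Theorem~\ref{th:group}). There are then two main results.

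The first one describes, for each permutation $w$, all $f\in\cF$ for which $w(f)$ is again rational. They are exactly the functions fixed by $w$, and they are freely generated by the loop elementary symmetric functions of the blocks of $w$ (Theorems~\ref{th:rational} and~\ref{th:polynomial}). In particular the invariants found in~\cite{DN} generate all others, and Wilson's theorem extends to rational functions and to all periods. The second one is a Galois correspondence (Theorem~\ref{th:Galois}). The division rings between $\cE$ and $\cD$ that have $NK$ generators, the least possible number, form a finite lattice, isomorphic to the lattice of topologies on $N$ points. As far as we know, the rational statement and the correspondence are new even for $K=1$. Both come from a decomposition of the differentials of $\cD$ over $\cE$ into summands labelled by the roots of type $A_{N-1}$.

The paper is organized as follows. Section~\ref{sec:prelim} collects facts on free skew fields, torsion modules and the KP map. In Section~\ref{sec:split} we construct $\cD$, and in Section~\ref{sec:diff} we compute its differentials. The invariants are found in Section~\ref{sec:inv}, and the Galois correspondence is proved in Section~\ref{sec:Galois}.

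\section{Preliminaries}\label{sec:prelim}
We fix a field $\Bbbk$ and integers $N\geq2$, $K\geq1$, and we put $n=NK$ and $[m]=\{1,\dots,m\}$. All rings are $\Bbbk$-algebras, and generation, homomorphisms, derivations and unadorned tensor products are over $\Bbbk$.

\subsection{Free skew fields and Mal'cev--Neumann series}\label{sec:free}
A square matrix of size $m$ is \emph{full} if it is not a product of an $m\times r$ and an $r\times m$ matrix with $r<m$. A matrix with an invertible image over some division ring is full. The \emph{free skew field} $\DD$ of rank $m$ is the division ring obtained from $S=\Bbbk\langle z_1,\dots,z_m\rangle$ by inverting all full matrices. We use the following facts, see~\cite[Chapter 7]{Cohn} and, for the last one,~\cite{BD} and~\cite[Chapter 4]{Schofield}.
\begin{enumerate}
\item[(F1)] Every element of $\DD$ is an entry of the inverse of a full matrix over $S$. A homomorphism from $S$ that makes all full matrices invertible extends uniquely to $\DD$.
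\item[(F2)] For $m\geq2$ the centre of $\DD$ is $\Bbbk$.
\item[(F3)] $\DD\otimes_S\DD=\DD$ and $\Tor_1^S(\DD,\DD)=0$.
\end{enumerate}
A family $f_1,\dots,f_m$ in a division ring is \emph{free} if every full matrix over $S$ is invertible at $z_s=f_s$. It then generates a copy of $\DD$. By linearization it is enough to test matrices with entries of degree at most one~\cite[Section 5.8]{Cohn}. Invertibility lifts modulo a nilpotent ideal, so by (F1) any lift of the generators to a nilpotent extension of $\DD$ defines a homomorphism. In particular, a derivation of $\DD$ into a bimodule may be prescribed arbitrarily on the generators, and it is determined by these values.

Let $\Gamma$ be the free group on the symbols $x_{i,k}$, $i\in[N]$, $k\in\ZZ_K$, and give $x_{i,k}$ the weight $N-i$. Order $\Gamma$ by comparing weights first and breaking ties with any total order compatible with the group structure. The series over $\Gamma$ with well ordered support form a division ring $\MM=\Bbbk((\Gamma,<))$, and the same holds with coefficients in any division ring~\cite{Neumann}. The least weight occurring in a series is a discrete valuation $v$, for which $\MM$ is complete. The symbols $x_{i,k}$ form a free family in $\MM$~\cite{Lewin}. We denote by $\cF$ the division ring they generate, and call its elements \emph{rational}.

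\begin{Lem}\label{lem:leading}
If $\tilde x_{i,k}\in\MM$ and $v(\tilde x_{i,k}-x_{i,k})>N-i$ for all $i,k$, then the family $(\tilde x_{i,k})$ is free.
\end{Lem}
\begin{proof}
Let $\epsilon$ be a central variable. Multiplying the part of weight $m$ of a series by $\epsilon^m$ gives an embedding $\kappa\colon\MM\to\MM((\epsilon))$, and $\kappa(\cF)\subset\cF((\epsilon))$. We have $\kappa(\tilde x_{i,k})=\epsilon^{N-i}\xi_{i,k}$ with $\xi_{i,k}\in x_{i,k}+\epsilon\,\MM[[\epsilon]]$. Full matrices evaluated at $\xi$ are invertible modulo $\epsilon$, so $x_{i,k}\mapsto\xi_{i,k}$ defines a homomorphism $\phi\colon\cF\to\MM[[\epsilon]]$. Extend it to $\cF((\epsilon))$ by $\sum f_m\epsilon^m\mapsto\sum\phi(f_m)\epsilon^m$. Then $\phi\kappa$ is a homomorphism defined on $\cF$ that sends $x_{i,k}$ to $\kappa(\tilde x_{i,k})$. Hence $\kappa(\tilde x)$ is free, and so is $\tilde x$.
\end{proof}

\subsection{Torsion modules over free rings}\label{sec:torsion}
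Let $A$ be the ring of polynomials over a division ring in non-commuting variables that commute with the coefficients. A \emph{torsion module} is a left module $A^m/A^mC$ with $C$ full. We need the following results of Cohn~\cite{Cohn-tor},~\cite[Chapters 2 and 3]{Cohn}.
\begin{enumerate}
\item[(T1)] Submodules of free $A$-modules are free, of well defined rank.
\item[(T2)] Kernels, images and cokernels of homomorphisms between torsion modules are torsion. Every object of the resulting abelian category has finite length.
\item[(T3)] The torsion submodules of $A^m/A^mC$ are the modules $A^mG/A^mC$, where $C=FG$ with $F,G$ square.
\end{enumerate}
The words \emph{simple}, \emph{semisimple} and \emph{composition factor}, when applied to torsion modules, refer to this category.

\subsection{The periodic KP map and its companion}
We consider difference operators $P=\sum_r\Lambda^r\bc_r$ with $K$-periodic coefficients $\bc_r=(c_{r,k})_{k\in\ZZ_K}$. They act from the right on sequences $\psi=(\psi_k)_{k\geq0}$ by
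\[
(\psi P)_k=\sum_r\psi_{k+r}\,c_{r,k},
\]
and they are multiplied by the rule $\bc\Lambda=\Lambda\bc^+$, where $c^+_k=c_{k+1}$. Division with remainder by a monic operator is unique and does not leave the ring generated by the coefficients.

The equation $(\Lambda-\bx)(\Lambda-\by)=(\Lambda-\bx')(\Lambda-\by')$ is the system
\begin{equation}\label{eq:comp}
x_ky_k=x'_ky'_k,\qquad y_k+x_{k+1}=y'_k+x'_{k+1}.
\end{equation}
Solved for $(\by,\by')$ it gives the KP map. Solved for $(\bx',\by')\neq(\bx,\by)$ it gives the companion map. The solution found in~\cite[Section 4]{DN} is
\begin{equation}\label{eq:series}
\begin{gathered}
x'_k=x_k+h_{k-1}^{-1},\qquad y'_k=y_k-h_k^{-1},\\
h_k=\sum_{m\geq0}(y_{k-m}\cdots y_k)^{-1}x_{k-m+1}\cdots x_k .
\end{gathered}
\end{equation}
If $x_k,y_k\in\MM$ satisfy $v(x_k)=a>b=v(y_k)$ for all $k$, then the series converges and $y_kh_k=1+h_{k-1}x_k$, which implies \eqref{eq:comp}. Its first term shows that
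\begin{equation}\label{eq:lead}
v(x'_k-y_{k-1})>b .
\end{equation}

Put $\bx_i=(x_{i,k})_{k\in\ZZ_K}$. Our main object is the operator
\begin{equation}\label{eq:L}
L=(\Lambda-\bx_1)\cdots(\Lambda-\bx_N)=\Lambda^N+\sum_{r=1}^N(-1)^r\Lambda^{N-r}\be_r ,
\end{equation}
whose coefficients are the non-commutative \emph{loop elementary symmetric functions}
\begin{equation}\label{eq:e}
e_{r,k}=\sum_{i_1<\dots<i_r}x_{i_1,k_1}\cdots x_{i_r,k_r},\qquad k_s=k+(N-i_s)-(r-s).
\end{equation}
We denote by $\cE$ the division ring they generate. For $N=2,3$ they are the invariants $\alpha_k,\beta_k,\gamma_k$ of~\cite{DN}.

\section{The companion map and the splitting ring}\label{sec:split}
Fix $j\in[N]$. Apply \eqref{eq:series} to the pair $(\bx_{j-1},\bx_j)$, then to $\bx_{j-2}$ and the first vector of the result, and so on down to $\bx_1$. By \eqref{eq:lead} the condition on valuations holds at each step. We obtain a left factor $\Lambda-\bu_j$ of $(\Lambda-\bx_1)\cdots(\Lambda-\bx_j)$ with
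\[
v(u_{j,k}-x_{j,k-j+1})>N-j .
\]
By Lemma~\ref{lem:leading} the $u_{j,k}$ form a free family. The free skew field $\cD\subset\MM$ that they generate will be called the \emph{splitting ring} of $L$.

The equation $\psi_i(\Lambda-\bu_i)=0$ has the Floquet solution
\begin{equation}\label{eq:Floquet}
\psi_{i,0}=1,\qquad\psi_{i,k}=u_{i,0}\cdots u_{i,k-1},\qquad\psi_{i,k+K}=\mu_i\psi_{i,k},
\end{equation}
where $\mu_i=\psi_{i,K}$. The multipliers $\mu_i$ are transcendental over $\Bbbk$. They are pairwise non-conjugate in $\MM$, because $v(\mu_i)=K(N-i)$.

For $I\subset[N]$ consider the Casorati matrix $W_{I,k}=(\psi_{i,k+r})_{i\in I,\,0\leq r<|I|}$. Substituting commuting variables $t_i$ for $u_{i,k}$ turns it into a Vandermonde matrix with rescaled rows. Hence it is full, and so invertible over $\cD$. In particular the $\psi_i$ are left linearly independent.

\begin{Prop}\label{prop:LI}
For each $I\subset[N]$ there is a unique monic operator $L_I$ of order $|I|$ over $\MM$ with $\psi_iL_I=0$ for all $i\in I$. Its coefficients lie in $\cD$. If $J\subset I$, then $L_J$ is a left factor of $L_I$. Moreover $L_{[m]}=(\Lambda-\bx_1)\cdots(\Lambda-\bx_m)$, so that $\cE\subset\cF\subset\cD$.
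\end{Prop}
\begin{proof}
The coefficients at the site $k$ solve a linear system with matrix $W_{I,k}$. Replacing $k$ by $k+K$ multiplies its $i$-th equation from the left by $\mu_i$, so the solution is periodic. The remainder in $L_I=L_JP+Q$ has order less than $|J|$ and annihilates the $\psi_j$, $j\in J$, hence $Q=0$. The last formula follows from uniqueness, since $\Lambda-\bu_j$ is a left factor of its right-hand side for every $j\leq m$.
\end{proof}

\begin{Rem}
For $j\notin I$ write $L_{I\cup\{j\}}=L_I(\Lambda-\bu^I_j)$. The vectors $\bu^I_j$ sit on the edges of the $N$-cube and satisfy \eqref{eq:comp} on every face. They are the values that the KP map produces from the initial edges $\bu_1,\dots,\bu_N$. Describing factors through solutions is the method of Gelfand and Retakh~\cite{GR} for $K=1$, and of~\cite{EGR} for differential operators.
\end{Rem}

Since the $u_{i,k}$ are free, $\cS_N$ acts on $\cD$ by the automorphisms $w(u_{i,k})=u_{w(i),k}$. Clearly $w(L_I)=L_{w(I)}$.

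\begin{Th}\label{th:group}
\begin{enumerate}
\item The monic left factors of $L$ over $\MM$ are exactly the operators $L_I$. Thus $L$ has exactly $N!$ factorizations into monic factors of order one, and their coefficients generate $\cD$.
\item The group of automorphisms of $\cD$ that fix $\cE$ pointwise is $\cS_N$.
\item The transposition $s_i=(i,i+1)$ transforms $(\bx_i,\bx_{i+1})$ by the series \eqref{eq:series} and fixes the other $\bx_j$.
\end{enumerate}
\end{Th}
\begin{proof}
The solutions of $\psi L=0$ form the left vector space $\bigoplus_i\MM\psi_i$. The shift by $K$ is linear and acts by $c\,\psi_i\mapsto c\mu_i\psi_i$. The lines $\MM\psi_i$ are therefore simple modules over $\MM[\Lambda^K]$. They are pairwise non-isomorphic, because an isomorphism $\psi_i\mapsto c\,\psi_j$ would give $\mu_ic=c\mu_j$. The solutions of a monic left factor $P$ form a submodule whose dimension is the order of $P$. This submodule must be $\bigoplus_{i\in I}\MM\psi_i$ for some $I$, and then $P=L_I$. Factorizations thus correspond to maximal chains of subsets of $[N]$, which proves (1).

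Every permutation fixes $L=L_{[N]}$. Conversely, an automorphism fixing $\cE$ permutes the left factors $\Lambda-\bu_i$, which proves (2).

The series \eqref{eq:series} give a new factorization, whose chain differs from $[1]\subset\dots\subset[N]$ only in the $i$-th place. The only such chain is the image of the original one under $s_i$, which proves (3).
\end{proof}

\section{Differentials of the splitting ring}\label{sec:diff}
We regard $\cD$-bimodules as left modules over $R=\cD\otimes\cD^{\mathrm{op}}$. Let $\Omega$ be the free $R$-module with basis $du_{i,k}$. The derivation $d\colon\cD\to\Omega$ is universal. If $f$ lies in the division ring generated by $g_1,\dots,g_m$, then $df\in\sum_sR\,dg_s$.

\subsection{Criteria for membership and freeness}
The first criterion is a standard use of the tensor square of a ring extension, compare~\cite{Sweedler,Yin}. The second is an algebraic form of an argument of Mai, Speicher and Yin~\cite{MSY}.

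\begin{Lem}\label{lem:member}
Let $\cG\subset\cD$ be a division subring and $f\in\cD$. Then $f\in\cG$ if and only if every derivation of $\cD$ that vanishes on $\cG$ vanishes on $f$, that is, if and only if $df\in R\,d\cG$.
\end{Lem}
\begin{proof}
The derivation $f\mapsto f\otimes1-1\otimes f$ with values in $\cD\otimes_\cG\cD$ vanishes on $\cG$. If $f\notin\cG$, then $1$ and $f$ are right independent over $\cG$, and the value at $f$ is non-zero.
\end{proof}

\begin{Lem}\label{lem:Jacobian}
If $df_1,\dots,df_m$ are linearly independent over $R$, then $f_1,\dots,f_m$ is a free family.
\end{Lem}
\begin{proof}
Otherwise take a full matrix $C=C_0+\sum_sC_sz_s$, with constant $C_s$ and of least size, such that $C(f)$ is singular. There are a non-zero row $a$ and a non-zero column $b$ over $\cD$ with $aC(f)=0$ and $C(f)b=0$. After constant changes of bases we may assume that $a_1,\dots,a_p$ are independent over $\Bbbk$ and the other $a_i$ vanish, and likewise for $b_1,\dots,b_q$.

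Differentiating $C(f)b=0$ and multiplying by $a$ gives $\sum_{s,i,j}(C_s)_{ij}\,a_i\,df_s\,b_j=0$. Hence $\sum_{i,j}(C_s)_{ij}\,a_i\otimes b_j=0$, so the upper left $p\times q$ block of $C_s$ is zero for every $s\geq1$. The equation $aC(f)=0$ then gives the same for $C_0$. A full matrix has no zero column, so $p$ is less than the size of $C$. The first $p$ rows of $C$ are independent over the free skew field, so they contain a full $p\times p$ submatrix $C'$. But $(a_1,\dots,a_p)C'(f)=0$, against minimality.
\end{proof}

\subsection{The root decomposition}
Let $\delta\colon\cD\to B$ be a derivation into a bimodule, applied to operators and sequences termwise. Since $W_{[N],0}$ is invertible, a sequence in $B$ has at most one expansion $\sum_jb_j\psi_j$ with $b_j\in B$.

\begin{Lem}\label{lem:dL}
$\delta L_I=0$ if and only if $\delta\psi_i\in\sum_{j\in I}B\psi_j$ for every $i\in I$.
\end{Lem}
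\begin{proof}
For $i\in I$ we have $(\delta\psi_i)L_I=-\psi_i(\delta L_I)$. The order of $\delta L_I$ is less than $|I|$ and the matrices $W_{I,k}$ are invertible. Hence $\delta L_I=0$ exactly when all the $\delta\psi_i$, $i\in I$, are solutions of $L_I$. A solution in $B$ is determined by its first $|I|$ terms, and these can be matched by an element of $\sum_{j\in I}B\psi_j$.
\end{proof}

For $i\neq j$ let $\Omega_{ij}$ be the bimodule with one generator $\omega_{ij}$ and the single relation $\mu_i\omega_{ij}=\omega_{ij}\mu_j$. Thus
\begin{equation}\label{eq:Oij}
\Omega_{ij}=R/Rp_{ij}=\cD\otimes_{\Bbbk(t)}\cD\neq0,\qquad p_{ij}=\mu_i\otimes1-1\otimes\mu_j ,
\end{equation}
where $t$ acts as $\mu_i$ on the first factor and as $\mu_j$ on the second. Define a derivation $\partial_{ij}\colon\cD\to\Omega_{ij}$ by
\begin{equation}\label{eq:dij}
\partial_{ij}u_{i,k}=\psi_{i,k}^{-1}\,\omega_{ij}\,\psi_{j,k}\,(u_{j,k}-u_{i,k}),\qquad\partial_{ij}u_{l,k}=0\quad(l\neq i).
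\end{equation}
The right-hand side is periodic in $k$ by \eqref{eq:Floquet}. Induction on $k$ gives
\[
\partial_{ij}\psi_i=\omega_{ij}(\psi_j-\psi_i),\qquad\partial_{ij}\psi_l=0\quad(l\neq i).
\]
Lemma~\ref{lem:dL} then shows that
\begin{equation}\label{eq:dLI}
\partial_{ij}L_I\neq0\quad\Longleftrightarrow\quad i\in I\ \text{ and }\ j\notin I .
\end{equation}
Put $\bO=\bigoplus_{i\neq j}\Omega_{ij}$ and $\partial=\sum_{i\neq j}\partial_{ij}\colon\cD\to\bO$.

\begin{Prop}\label{prop:roots}
The derivation $\partial$ is universal among the derivations that vanish on $\cE$. Equivalently, it induces an isomorphism $\Omega/R\,d\cE\cong\bO$.
\end{Prop}
\begin{proof}
By \eqref{eq:dLI} we have $\partial L=0$. Let $\delta\colon\cD\to B$ vanish on $\cE$. By Lemma~\ref{lem:dL}, $\delta\psi_i=\sum_jb_{ij}\psi_j$ with unique $b_{ij}\in B$. The condition $\psi_{i,0}=1$ gives $b_{ii}=-\sum_{j\neq i}b_{ij}$. Differentiating $\psi_{i,k+K}=\mu_i\psi_{i,k}$ and comparing the coefficients of $\psi_j$ gives $b_{ij}\mu_j=\mu_ib_{ij}$ for $j\neq i$. So $\omega_{ij}\mapsto b_{ij}$ defines a bimodule map $\beta$, and it is the only one for which $\beta\partial$ agrees with $\delta$ on all $\psi_{i,k}$. These elements generate $\cD$.
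\end{proof}

The ring $R$ embeds in the division ring $U=\cD((\Gamma,<))$. Indeed $\cD^{\mathrm{op}}$ is a free skew field of rank $n$, so it embeds in $\MM$. The natural map $\cD\otimes\MM\to U$ is injective, as one sees by expanding the coefficients in a basis of $\cD$ over $\Bbbk$.

\begin{Cor}\label{cor:rank}
Let $f_1,\dots,f_m\in\cD$ generate a division ring $\cG\supset\cE$. Then $m\geq n$. If $m=n$, then the $df_s$ are independent over $R$, the family $f_1,\dots,f_n$ is free, and $U\otimes_R(R\,\partial\cG)=0$.
\end{Cor}
\begin{proof}
Let $J_e$ and $J_f$ be the matrices whose rows are the coordinates of the $de_{r,k}$ and of the $df_s$. By \eqref{eq:Oij} we have $U\otimes_R\bO=0$, so by Proposition~\ref{prop:roots} the square matrix $J_e$ is invertible over $U$. Since $\cE\subset\cG$, we have $J_e=HJ_f$ for an $n\times m$ matrix $H$ over $R$. Hence $m\geq n$. For $m=n$ both $H$ and $J_f$ are invertible over $U$, and Lemma~\ref{lem:Jacobian} applies. Finally, the generators $\partial f_s$ of $R\,\partial\cG$ satisfy $H\,\partial f=0$, so this module is a quotient of $R^n/R^nH$.
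\end{proof}

\section{The companion map and its invariants}\label{sec:inv}
\subsection{Division rings attached to topologies}
A \emph{topology} on $[N]$ is a family $\cT$ of subsets that contains $\emptyset$ and $[N]$ and is closed under unions and intersections. We write $O_i$ for its smallest member containing $i$. Then $I\in\cT$ if and only if $O_i\subset I$ for all $i\in I$. Let $\cD_\cT$ be the division ring generated by the coefficients of all $L_I$ with $I\in\cT$.

\begin{Ex}
The topology $\{\emptyset,[N]\}$ gives $\cE$, and the family of all subsets gives $\cD$. The chain $\cC=\{\emptyset,[1],\dots,[N]\}$ gives $\cF$. In general $w(\cD_\cT)=\cD_{w\cT}$.
\end{Ex}

\begin{Prop}\label{prop:DT}
\begin{enumerate}
\item For a division ring $\cE\subset\cG\subset\cD$, the sets $I$ such that $L_I$ has coefficients in $\cG$ form a topology. For $\cG=\cD_\cT$ it is $\cT$.
\item $\cD_\cT$ is a free skew field of rank $n$.
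\item $\cD_\cT$ is the intersection of the kernels of the $\partial_{ij}$ with $j\in O_i$, $j\neq i$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) For a fixed derivation, the sets satisfying the condition of Lemma~\ref{lem:dL} are closed under unions and intersections. Lemma~\ref{lem:member} gives the first claim. If $I\notin\cT$, choose $i\in I$ and $j\in O_i\setminus I$. By \eqref{eq:dLI}, $\partial_{ij}$ vanishes on $\cD_\cT$ but not on $L_I$.

(2) Divide $[N]$ into classes by the value of $O_i$. For the class $Z$ of $i$, the set $O_i\setminus Z$ is the union of the $O_j$ with $j\in O_i\setminus Z$, so it belongs to $\cT$. Write $L_{O_i}=L_{O_i\setminus Z}P_Z$, with $P_Z$ monic of order $|Z|$. The operators $P_Z$ have $n$ non-leading coefficients in total, and these generate a division ring $\cG\subset\cD_\cT$. A non-empty $I\in\cT$ is either some $O_i$ or a union of smaller members of $\cT$. The argument in (1) for unions applies to any division subring, so induction on $|I|$ shows that $L_I$ has coefficients in $\cG$. Thus $\cG=\cD_\cT$, and Corollary~\ref{cor:rank} applies.

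(3) These derivations vanish on $\cD_\cT$ by \eqref{eq:dLI}. A derivation that vanishes on $\cD_\cT$ has the form $\beta\partial$, and Lemma~\ref{lem:dL} with $I=O_i$ gives $\beta(\omega_{ij})=0$ for $j\notin O_i$. So it vanishes on the intersection of the kernels, and Lemma~\ref{lem:member} concludes the proof.
\end{proof}

In particular $\ker\partial_{ij}=\cD_{\cT_{ij}}$, where $\cT_{ij}=\{I\mid i\in I\Rightarrow j\in I\}$. The next result plays the role of the commutation relation between root vectors.

\begin{Lem}\label{lem:comm}
If $i,j,l$ are distinct, then $\ker\partial_{ij}\cap\ker\partial_{jl}\subset\ker\partial_{il}$.
\end{Lem}
\begin{proof}
Consider the ring
\[
\mathcal B=\cD\oplus\Omega_{ij}\oplus\Omega_{jl}\oplus(\Omega_{ij}\otimes_\cD\Omega_{jl}),
\]
the quotient of the tensor ring of $\Omega_{ij}\oplus\Omega_{jl}$ over $\cD$ by all its other components. The last three summands form a nilpotent ideal $\mathcal J$. Let $G$ be the group of $N\times N$ matrices over $\mathcal B$ that are congruent to $1$ modulo $\mathcal J$ and commute with $\mathrm{diag}(\mu_1,\dots,\mu_N)$.

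For $g\in G$ put $\psi^g_m=\sum_sg_{ms}\psi_s$. Then $\psi^g_{m,k+K}=\mu_m\psi^g_{m,k}$, so the formula
\[
\theta_g(u_{m,k})=(\psi^g_{m,k})^{-1}\psi^g_{m,k+1}
\]
is periodic in $k$. It lifts the free generators, and so defines a homomorphism $\theta_g\colon\cD\to\mathcal B$. Since $\theta_g(\psi_m)=(\psi^g_{m,0})^{-1}\psi^g_m$, the monic operator $\theta_g(L_I)$ annihilates the $\psi^g_m$ with $m\in I$. It is the only such operator of order $|I|$, because the Casorati matrices are invertible modulo $\mathcal J$.

The elementary matrices $\gamma=1+\omega_{ij}E_{ij}$ and $\gamma'=1+\omega_{jl}E_{jl}$ belong to $G$. For $I\in\cT_{ij}$, replacing $g$ by $\gamma^{\pm1}g$ does not change the left span of the $\psi^g_m$, $m\in I$. So it does not change $\theta_g(L_I)$. Hence $\theta_{\gamma^{\pm1}g}=\theta_g$ on $\cD_{\cT_{ij}}=\ker\partial_{ij}$, and the same holds for $\gamma'$ on $\ker\partial_{jl}$. If $f$ lies in both kernels, it follows that $\theta_g(f)=f$ for all $g$ in the group generated by $\gamma$ and $\gamma'$.

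Take the commutator $g=\gamma\gamma'\gamma^{-1}\gamma'^{-1}=1+\omega_{ij}\omega_{jl}E_{il}$. Comparison with \eqref{eq:dij} on the generators shows that $\theta_g=\mathrm{id}+\iota\,\partial_{il}$, where $\iota$ is the bimodule map $\omega_{il}\mapsto\omega_{ij}\omega_{jl}$. In terms of \eqref{eq:Oij} it is the map
\[
\cD\otimes_{\Bbbk(t)}\cD\to\cD\otimes_{\Bbbk(t)}\cD\otimes_{\Bbbk(t)}\cD,\qquad a\otimes b\mapsto a\otimes1\otimes b .
\]
It is obtained by tensoring the inclusion $\Bbbk(\mu_j)\subset\cD$ on both sides over a field, so it is injective. Therefore $\partial_{il}f=0$.
\end{proof}

\begin{Prop}\label{prop:meet}
Let $\Phi$ be any set of pairs $(i,j)$ with $i\neq j$, and let $\cT_\Phi$ be the intersection of the topologies $\cT_{ij}$, $(i,j)\in\Phi$. Then $\bigcap_{(i,j)\in\Phi}\ker\partial_{ij}=\cD_{\cT_\Phi}$. Consequently
\begin{equation}\label{eq:meet}
\cD_\cT\cap\cD_{\cT'}=\cD_{\cT\cap\cT'}
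\end{equation}
for any two topologies.
\end{Prop}
\begin{proof}
Regard $\Phi$ as a directed graph. In $\cT_\Phi$ the set $O_i$ consists of the vertices reachable from $i$. If $j\neq i$ is reachable, apply Lemma~\ref{lem:comm} along a path without repeated vertices. It shows that $\partial_{ij}$ vanishes on the intersection of the kernels. The first claim now follows from Proposition~\ref{prop:DT}(3). For \eqref{eq:meet} take for $\Phi$ the union of the two sets of pairs $(i,j)$, $j\in O_i\setminus\{i\}$, given by $\cT$ and by $\cT'$.
\end{proof}

\subsection{Rational invariants}
For $w\in\cS_N$ let $0=m_0<m_1<\dots<m_b=N$ be the integers $m$ with $w([m])=[m]$. The intervals $\{m_{s-1}+1,\dots,m_s\}$ are the \emph{blocks} of $w$. The non-leading coefficients of the operators
\[
(\Lambda-\bx_{m_{s-1}+1})\cdots(\Lambda-\bx_{m_s}),\qquad s=1,\dots,b,
\]
taken with signs as in \eqref{eq:L}, will be called the \emph{block functions} of $w$. There are $n$ of them.

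\begin{Th}\label{th:rational}
For $w\in\cS_N$ and $f\in\cF$ the following are equivalent:
\begin{enumerate}
\item $w(f)$ is rational;
\item $w(f)=f$;
\item $f$ lies in the division ring generated by the block functions of $w$.
\end{enumerate}
The block functions form a free family. In particular, the rational invariants of $\cS_N$ form the free skew field $\cE$ on the $e_{r,k}$.
\end{Th}
\begin{proof}
The block functions generate $\cD_{\cC_w}$, where $\cC_w=\{[m_0],\dots,[m_b]\}=\cC\cap w^{-1}\cC$. They are free by Corollary~\ref{cor:rank}. Since $w$ fixes each $L_{[m_s]}$, (3) implies (2), and (2) implies (1). If (1) holds, then \eqref{eq:meet} gives
\[
f\in\cF\cap w^{-1}(\cF)=\cD_\cC\cap\cD_{w^{-1}\cC}=\cD_{\cC_w}.
\]
For the last statement take a permutation with one block.
\end{proof}

\begin{Ex}
The transposition $(1,N)$ has a single block. Thus if the image of $f\in\cF$ under this one transposition is rational, then $f$ is invariant under the whole group. For $N=2$ the theorem says that $f(\bx',\by')$, with $\bx',\by'$ given by \eqref{eq:series}, is rational in $\bx,\by$ only when $f$ is a rational function of the $x_ky_k$ and $y_k+x_{k+1}$. The non-rationality noticed in~\cite{DN} corresponds to the case when $f$ is a single variable.
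\end{Ex}

\subsection{Polynomial invariants}
We write $(f,g)$ for the coefficient of a word $g$ in a polynomial $f$ in the symbols $x_{i,k}$.

\begin{Th}\label{th:polynomial}
A polynomial $f$ that satisfies the conditions of Theorem~\ref{th:rational} is a polynomial in the block functions of $w$. In particular, the polynomial invariants of $\cS_N$ form the free algebra on the $e_{r,k}$.
\end{Th}
\begin{proof}
Let $i$ and $i+1$ lie in the same block. Put $a_k=x_{i,k}$, $b_k=x_{i+1,k}$, $X=a_1\cdots a_K$ and $Y=b_1\cdots b_K$. Consider the bimodule $\cF\otimes_{\Bbbk(t)}\cF$, where $t$ acts as $X$ on the first factor and as $Y$ on the second. The elements $\xi_k=(a_1\cdots a_k)^{-1}\otimes b_1\cdots b_k$ are $K$-periodic and satisfy
\begin{equation}\label{eq:move}
a_k\xi_k=\xi_{k-1}b_k .
\end{equation}
Define a derivation of $\cF$ by $\delta a_{k+1}=\xi_k$ and $\delta b_k=-\xi_k$, with $\delta=0$ on the other symbols. It vanishes on $a_kb_k$ and on $b_k+a_{k+1}$, hence on all block functions. So $\delta f=0$.

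Among the expressions $g\xi_kg'$ with $g,g'\in\Gamma$, choose one from each class under the moves \eqref{eq:move}. The chosen elements are independent over $\Bbbk$. Indeed, every expression can be moved to $k=0$, and $K$ further moves exchange $gX\xi_0g'$ with $g\xi_0Yg'$. Moreover, representatives of the cosets $g\langle X\rangle$ are right independent over $\Bbbk(X)$, as one sees by clearing denominators. Likewise, representatives of the cosets $\langle Y\rangle g'$ are left independent over $\Bbbk(Y)$.

Moving $\xi$ to the right keeps the left factor free of inverses, and moving it to the left does the same for the right factor. Hence the members of a class that contain no inverses form a segment
\[
g\,a_{p+1}\cdots a_k\;\xi_k\;b_{k+1}\cdots b_q\,g',\qquad p\leq k\leq q,
\]
where the word $g$ does not end with $a_p$ and the word $g'$ does not begin with $b_{q+1}$. The $k$-th member occurs in $\delta f$ with coefficient $c_{k+1}-c_k$, where
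\[
c_k=(f,\;g\,a_{p+1}\cdots a_k\,b_k\cdots b_q\,g').
\]
The sum over the segment telescopes. So for all such $g,g'$ and $p\leq q$ we get
\begin{equation}\label{eq:exchange}
(f,\;g\,a_{p+1}\cdots a_{q+1}\,g')=(f,\;g\,b_p\cdots b_q\,g').
\end{equation}

Order words by length and then lexicographically, with $x_{j,k}<x_{j',k'}$ whenever $j<j'$. Suppose that the largest word of $f$ contains a letter $a_{q+1}$ not followed by $b_{q+1}$. Write this word as $g\,a_{p+1}\cdots a_{q+1}\,g'$ with $p$ minimal. By \eqref{eq:exchange} a larger word also occurs in $f$, which is absurd.

This holds for every $i$ that is not the end of a block. The largest word of $f$ is therefore a product of words $x_{j,k}x_{j+1,k}\cdots x_{m,k}$, where $m$ is the end of the block of $j$. By \eqref{eq:e} these are the largest words of the block functions. Subtracting a multiple of the corresponding product of block functions lowers the largest word, and induction finishes the proof.
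\end{proof}

\section{The Galois correspondence}\label{sec:Galois}
\subsection{Submodules of the module of differentials}
To classify the intermediate rings we describe the submodules of $\bO$ that appear in Corollary~\ref{cor:rank}. The method follows the treatment of localization by torsion modules in~\cite{Cohn,Schofield}.

The $n$ elements $\psi_{j,k}$, $1\leq k\leq K$, generate $\cD$, so they are free by Corollary~\ref{cor:rank}. Denote their copies in $\cD^{\mathrm{op}}$ by $z_1,\dots,z_n$, numbered so that $z_j$ corresponds to $\mu_j$ for $j\leq N$. Put
\[
S=\Bbbk\langle z_1,\dots,z_n\rangle,\qquad A=\cD\otimes S\subset R\subset U .
\]
Section~\ref{sec:torsion} applies to both $S$ and $A$, and $p_{ij}=\mu_i-z_j\in A$. Call a torsion $A$-module \emph{negligible} if $R\otimes_A-$ annihilates each of its composition factors. Such a module is itself annihilated by $R\otimes_A-$. Its torsion submodules and torsion quotients are negligible too.

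\begin{Lem}\label{lem:negl}
If $C$ is a full matrix of size $m$ over $S$, then $A^m/A^mC$ is a negligible torsion module.
\end{Lem}
\begin{proof}
The matrix $C$ is invertible over $R$, so it is full over $A$ and $R\otimes_A(A^m/A^mC)=0$. Let $T=S^m/S^mC$, so that $A^m/A^mC=\cD\otimes T$. By passing to a composition series we may assume that $T$ is simple. It is enough to show that $\cD\otimes T$ is semisimple, since its composition factors are then among its quotients.

The socle of $\cD\otimes T$ is a non-zero torsion submodule. It is stable under the $A$-endomorphisms $a\otimes\tau\mapsto ac\otimes\tau$, $c\in\cD$, so it is a sub-bimodule over $\cD$. The centre of $\cD$ is $\Bbbk$, so every such sub-bimodule has the form $\cD\otimes T_0$ for a subspace $T_0\subset T$. Here $T_0$ is an $S$-submodule, say $T_0=P/S^mC$ with $P$ free. By (T3) the free $A$-module $\cD\otimes P$ has rank $m$. So $P$ has rank $m$, and $T_0$ is torsion by (T3). Hence $T_0=T$.
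\end{proof}

\begin{Lem}\label{lem:tor}
We have $U\otimes_AQ=U\otimes_RQ$ for every $R$-module $Q$. A finitely generated $A$-submodule $T\subset\bO$ with $U\otimes_AT=0$ is torsion.
\end{Lem}
\begin{proof}
We have $R=A\otimes_S\cD^{\mathrm{op}}$, where $A$ is free over $S$, and $U$ is free over $\cD^{\mathrm{op}}$. So (F3) gives $U\otimes_AR=U$ and $\Tor^A_1(U,R)=0$. The first equality proves the first claim.

Multiplication by $p_{ij}$ is injective on $R$ and on $U$, so \eqref{eq:Oij} gives $\Tor_1^A(U,\bO)=0$. By (T1) all $\Tor_2^A$ vanish, hence $\Tor_1^A(U,T)=0$. Write $T=A^m/P$ with $P$ free. Then $U\otimes_AP\to U^m$ is bijective. Thus $P=A^mC$ for a square matrix $C$ invertible over $U$, and $C$ is full.
\end{proof}

\begin{Lem}\label{lem:simple}
The modules $A\omega_{ij}\subset\bO$ are pairwise non-isomorphic simple torsion modules.
\end{Lem}
\begin{proof}
The polynomial $p_{ij}$ has degree one, so $A/Ap_{ij}$ is simple by (T3). Its non-zero quotient $A\omega_{ij}$ is torsion by Lemma~\ref{lem:tor}, so the two are isomorphic.

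The words that do not end with $z_j$ form a left $\cD$-basis of $A/Ap_{ij}$. A variable $z_l$ acts on these words by concatenation, except that $z_j\cdot1=\mu_i\cdot1$. An isomorphism from $A/Ap_{ml}$ would give an element $g\neq0$ with $z_lg=\mu_mg$. Comparing the longest words, we find $g=c\cdot1$ with $c\in\cD$, and then $l=j$ and $c\mu_i=\mu_mc$. The multipliers are non-conjugate, so $m=i$.
\end{proof}

\begin{Prop}\label{prop:sub}
A finitely generated $R$-submodule $Q\subset\bO$ with $U\otimes_RQ=0$ is the sum of some of the $\Omega_{ij}$.
\end{Prop}
\begin{proof}
Let $T_1\subset\bO$ be a finitely generated $A$-submodule. For a full matrix $C$ of size $m$ over $S$ and a column $\tau\in T_1^m$, let $T_1(C,\tau)$ be the $A$-module generated by $T_1$ and the entries of $C^{-1}\tau$. Then $T_1(C,\tau)/T_1$ is a quotient of $A^m/A^mC$, so the map
\begin{equation}\label{eq:onto}
U\otimes_AT_1\longrightarrow U\otimes_AT_1(C,\tau)
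\end{equation}
is surjective. Block diagonal sums show that the modules $T_1(C,\tau)$ form a directed family. By (F1) their union is $RT_1$.

First choose $T_1$ with $RT_1=Q$. The direct limit of the targets in \eqref{eq:onto} is $U\otimes_AQ=0$, and the source has finite dimension over $U$. So one of the maps \eqref{eq:onto} is zero. By Lemma~\ref{lem:tor} the corresponding module $T=T_1(C,\tau)$ is torsion, and $RT=Q$.

Next let $T_0=\bigoplus_{i\neq j}A\omega_{ij}$, so that $RT_0=\bO$. Since $T$ is finitely generated, it lies in some $T^*=T_0(C',\tau')$. This module is torsion, by Lemma~\ref{lem:tor} and the surjectivity of \eqref{eq:onto} for $T_0$. By Lemma~\ref{lem:negl} the quotient $T^*/T_0$ is negligible.

Apply (T2) to the map $T\to T^*/T_0$. Its kernel $T\cap T_0$ is torsion and its image is negligible. The module $RT/R(T\cap T_0)$ is a quotient of $R\otimes_A(T/(T\cap T_0))=0$, so $Q=R(T\cap T_0)$. Finally, by Lemma~\ref{lem:simple} the torsion submodule $T\cap T_0$ of $T_0$ is the sum of some of the $A\omega_{ij}$.
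\end{proof}

\begin{Cor}\label{cor:class}
If a finitely generated division ring $\cE\subset\cG\subset\cD$ satisfies $U\otimes_R(R\,\partial\cG)=0$, then $\cG=\cD_\cT$ for some topology $\cT$.
\end{Cor}
\begin{proof}
By Lemma~\ref{lem:member} and Proposition~\ref{prop:roots}, $\cG=\{f\mid\partial f\in R\,\partial\cG\}$. By Proposition~\ref{prop:sub} this is the intersection of the kernels of some of the $\partial_{ij}$. Apply Proposition~\ref{prop:meet}.
\end{proof}

\subsection{Intermediate division rings of minimal rank}
We can now state the correspondence.

\begin{Th}\label{th:Galois}
No division ring between $\cE$ and $\cD$ has fewer than $NK$ generators. The map $\cT\mapsto\cD_\cT$ is a bijection from the topologies on $[N]$ onto the intermediate division rings with $NK$ generators. It commutes with the action of $\cS_N$, takes intersections to intersections, and takes joins to composita. Each $\cD_\cT$ is a free skew field of rank $NK$.
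\end{Th}
\begin{proof}
The bound is in Corollary~\ref{cor:rank}. Freeness, injectivity and the statement on composita follow from Proposition~\ref{prop:DT}, and the statement on intersections is \eqref{eq:meet}. Surjectivity follows from Corollaries~\ref{cor:rank} and~\ref{cor:class}.
\end{proof}

\begin{Ex}
For $N=2,3,4$ there are $4$, $29$ and $355$ such rings, whatever the period. For any $N$ exactly $2^{N-1}$ of them lie in $\cF$, and these are the rings of Theorem~\ref{th:rational}.
\end{Ex}

\begin{Rem}
Topologies on $[N]$ also label the connected closed subgroups of $\mathrm{GL}_N$ that contain the diagonal torus. In this analogy $\cE$, $\cF$ and $\cD$ correspond to the whole group, a Borel subgroup and the torus. The Weyl group normalizes the torus but not the Borel subgroup, just as $\cS_N$ preserves $\cD$ but not $\cF$.
\end{Rem}

The same method shows what happens when one more element is adjoined.

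\begin{Cor}\label{cor:dich}
Let $g_1,\dots,g_n$ generate $\cD_\cT$, and let $f\in\cD$. Then either the family $g_1,\dots,g_n,f$ is free, or it generates $\cD_{\cT'}$ for some topology $\cT'$.
\end{Cor}
\begin{proof}
Let $\cG$ be the division ring generated by the family, and suppose that the family is not free. By Lemma~\ref{lem:Jacobian} its differentials are dependent. The $dg_s$ are independent by Corollary~\ref{cor:rank}, so $r\,df\in\sum_sR\,dg_s$ for some non-zero $r\in R$. Thus $R\,\partial\cG/R\,\partial\cD_\cT$ is a quotient of $R/Rr$. The functor $U\otimes_R-$ annihilates $R/Rr$ and $R\,\partial\cD_\cT$, hence also $R\,\partial\cG$. Now apply Corollary~\ref{cor:class}.
\end{proof}

\subsection{Warning. Invariants that are not rational}
Unlike in the commutative theory, the fixed ring of $\cS_N$ in $\cD$ is larger than $\cE$. The element $f=u_{1,0}+\dots+u_{N,0}$ is invariant, but
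\[
\partial_{12}f=\omega_{12}(u_{2,0}-u_{1,0})\neq0,
\]
so $f\notin\cE$. No ring $\cD_\cT$ other than $\cE$ is fixed pointwise by $\cS_N$. By Corollary~\ref{cor:dich}, $f$ and the $e_{r,k}$ therefore generate a free skew field of rank $NK+1$. So neither the assumption $f\in\cF$ in Theorem~\ref{th:rational} nor the bound on the number of generators in Theorem~\ref{th:Galois} can be dropped.

\section{Conclusion and open problems}
The series of Doliwa and Noumi generate the splitting ring of a generic periodic difference operator, and the symmetric group is its Galois group. The root decomposition of the differentials of this ring determines all rational invariants, all rational functions with a rational image, and all intermediate division rings of minimal rank.

For intermediate rings with more than $NK$ generators we have only Corollary~\ref{cor:dich}, and their classification remains open. We have also considered only the finite Coxeter group in the periodic reduction. It would be interesting to know whether Theorem~\ref{th:rational} has an analogue for the translations of the affine Weyl group, which in the commutative case generate discrete Painlev\'e equations. The same question can be asked about the non-periodic companion map with its free parameter.

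\end{document}
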